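# Fano resonances of arbitrary order in periodic arrays of identical narrow slits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Shipman and Zhang showed that a perfectly conducting grating with two slits of width $\varepsilon$ per period has a Fano resonance of width $O(\varepsilon\kappa^2)$ and field enhancement of order $1/(\varepsilon|\kappa|)$, where $\kappa$ is the Bloch wavenumber. We prove that, with more slits, $\kappa$ can be replaced by any even or odd real-analytic function $\Psi(\kappa)\not\equiv0$. The estimates are two-sided and uniform in $\kappa$, and the transmission takes the values $0$ and $1$ exactly. In particular, bound states in the continuum of every order exist, at prescribed wavenumbers. We also count the frequencies of total transmission and total reflection for an arbitrary arrangement of slits, and give sharp asymptotics for two slits.

## 1. Introduction

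### 1.1 Setting

A perfect conductor fills $-1\le y\le 0$, except for $N$ slits $|x-a_j|<\varepsilon/2$ repeated with period $d$. Outside the conductor, $u\in H^1_{\rm loc}$ satisfies
$$\Delta u+k^2u=0,\qquad \partial_\nu u=0\ \text{ on the conductor},\qquad u(x+d,y)=e^{i\kappa d}u(x,y).$$
Put
$$b=\frac{2\pi}d,\qquad \zeta=\sqrt{k^2-\kappa^2},\qquad \gamma_n=\sqrt{(\kappa+nb)^2-k^2}\quad(n\ne0),\qquad \sigma=\frac1{d\zeta}.$$
Fix a positive integer $m$ with $k_0=m\pi<b$. Fix also $\mathcal K=[-\kappa_0,\kappa_0]$ with $0<\kappa_0<\min(k_0,b-k_0)$. For $k$ near $k_0$ and $\kappa\in\mathcal K$, exactly one diffraction order propagates.

Up to evanescent orders, the scattering solution equals $e^{i\kappa x}(e^{-i\zeta y}+Re^{i\zeta y})$ above the slab and $Te^{i\kappa x-i\zeta(y+1)}$ below it. For real $k$ we have $|R|^2+|T|^2=1$. The *enhancement* $\mathcal A$ is the root mean square of $|u|$ over the slits.

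A *resonance* is a complex $k$ at which there is a nonzero outgoing solution with no incident wave. If $k$ is real, that solution decays and is a *bound state in the continuum* (BIC). At such $k$ we define $R$ and $T$ by continuity. A BIC at $\kappa_*$ on a band of resonances $k_*(\kappa)$ has *order* $\mu$ if $-\operatorname{Im}k_*(\kappa)\asymp|\kappa-\kappa_*|^{2\mu}$ near $\kappa_*$. BICs of order $\mu\geq2$ are called super-BICs.

Constants in $O(\cdot)$ and $\asymp$ never depend on $\varepsilon$ or $\kappa$. We write $\hat\varepsilon=\varepsilon\ln^2\varepsilon$.

### 1.2 Previous results

Lin, Shipman and Zhang [1] treat $N=2$ in the regime $\kappa=O(\varepsilon^\rho)$, $0<\rho<1/2$. They find a resonance with imaginary part $O(\varepsilon\kappa^2)$ and enhancement of order $1/(\varepsilon|\kappa|)$. Their main theorem gives two frequencies within $O(\varepsilon\kappa^2)$ of it at which $|T|=O(\varepsilon)$ and $|T|=1-O(\varepsilon)$. They leave open whether $0$ and $1$ are attained. Lin and Zhang [2] treat two strongly coupled slits.

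Shipman and Tu [3] prove exact total transmission and reflection for symmetric dielectric slabs. They assume a BIC of order one and further generic conditions. See also [4, 5].

Existence proofs are known for BICs that come from symmetry or subperiodicity [6, 7], and for certain other BICs, for example [8]. Rigorous results on the persistence of a given BIC appear in [9, 10].

For higher orders, Zhang and Lu [11] give a classification, a formal unfolding theory and a numerical method. The examples they compute or survey for two-dimensional structures are found by tuning parameters. They reach order $7$ at $\kappa_*=0$ and order $3$ at $\kappa_*\neq0$. I know of no earlier proof that BICs of arbitrarily high order exist in a periodic Helmholtz problem.

### 1.3 New results

**Theorem 1 (arbitrary linewidth profile).** *Let $\Psi\not\equiv0$ be a real-valued, real-analytic function on $\mathcal K$ that is even or odd, and let $0<\eta<1$. There are $N$ and $t,\delta,c,\varepsilon_0>0$ with the following property.*

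*For every $0<\varepsilon<\varepsilon_0$ there is a mirror-symmetric grating with $N$ slits of width $\varepsilon$ per period, with centres at least $\delta$ apart. It has an analytic band of simple resonances $k_*(\kappa)=k_0+2m\varepsilon\ln\varepsilon+O(\varepsilon)$ such that, for every $\kappa\in\mathcal K$:*

**(a)** $\ (1-\eta)\,t^2\varepsilon\,\Psi(\kappa)^2\le-\operatorname{Im}k_*(\kappa)\le(1+\eta)\,t^2\varepsilon\,\Psi(\kappa)^2$.

**(b)** *If $\Psi(\kappa)\ne0$, the real interval $|k-\operatorname{Re}k_*|\le c\varepsilon$ contains exactly one zero $k_T$ of $T$ and exactly one zero $k_R$ of $R$. Both lie within $O(\varepsilon\Psi(\kappa)^2)$ of $\operatorname{Re}k_*$, and $|k_T-k_R|\asymp\varepsilon\Psi(\kappa)^2$.*

**(c)** *If $\Psi(\kappa)\ne0$, then $\mathcal A\asymp 1/(\varepsilon|\Psi(\kappa)|)$ at $k_T$, $k_R$ and $\operatorname{Re}k_*$. The maximum of $\mathcal A$ on that interval has the same order.*

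The BICs on the band are therefore exactly the zeros of $\Psi$, and their orders are the multiplicities of those zeros. The choice $\Psi=\kappa^\mu$ gives an exact Fano resonance of width $\asymp\varepsilon\kappa^{2\mu}$ and enhancement $\asymp1/(\varepsilon|\kappa|^\mu)$. The result of [1] corresponds to $\mu=1$.

The parity hypothesis is necessary. On any analytic band of simple resonances in this frequency range, $-\operatorname{Im}k_*$ is the square of an even or odd analytic function (§4).

**Theorem 2 (linearly many slits).** *Let $\Psi$ be an even or odd real polynomial of degree $\mu\ge1$ with all its roots in $\mathcal K$. Then $N=4\lfloor\mu/2\rfloor+6$ slits suffice to obtain (b), (c) and $-\operatorname{Im}k_*\asymp\varepsilon\Psi^2$ for all $\kappa\in\mathcal K$ in an $\varepsilon$-independent neighbourhood of the roots.*

In both theorems the slit positions are tuned depending on $\varepsilon$. We do not estimate $t,\delta,\varepsilon_0$, or the number $N$ in Theorem 1.

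The next two results need no tuning. They concern the *window* $|k-k_0-2m\varepsilon\ln\varepsilon|\le C\varepsilon$. Here $C$ is any sufficiently large constant, and $\varepsilon$ is small depending on $C$ and the slit positions.

**Theorem 3 (exact count).** *Fix any $N$ distinct slit positions. For $\kappa\in\mathcal K$, let $N_0$ be the number of linearly independent BICs with frequency in the window. Then $R$ has exactly $N-N_0$ real zeros in the window, $T$ has exactly $N-N_0-1$, and these zeros alternate.*

For two slits at distance $d_0\in(0,d/2]$, set
$$p_0=\frac1d\int_0^\infty\frac{I_0(k_0r)(\cos bd_0-e^{-br})}{\cosh br-\cos bd_0}\,dr,\qquad p_1=\frac{\sin bd_0}d\int_0^\infty\frac{r\,I_0(k_0r)}{\cosh br-\cos bd_0}\,dr,$$
where $I_0$ is the modified Bessel function. The first integrand is strictly decreasing in $d_0$, so $p_0$ vanishes for at most one $d_0$.

**Theorem 4 (two slits).** *If $d_0<d/2$, then for every $\kappa\in\mathcal K\setminus\{0\}$ the window contains exactly two zeros of $R$ and one zero of $T$. If also $p_0\ne0$, there are $\kappa_1>0$, independent of $\varepsilon$, and a band $k_*$ on $|\kappa|\le\kappa_1$ for which (b) and (c) hold with $\Psi=\kappa$. Moreover,*
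$$-\operatorname{Im}k_*=\frac{k_0^2d\,p_1^2}{1+(k_0dp_0)^2}\,\varepsilon\kappa^2\big(1+O(|\kappa|+\hat\varepsilon)\big),\qquad k_R-k_T=\frac{k_0p_1^2}{p_0}\,\varepsilon\kappa^2\big(1+O(|\kappa|+\hat\varepsilon)\big).$$
*If $d_0=d/2$, then $|T|$ is bounded below on the window, so this spacing must be excluded.*

### 1.4 Method

Two slits at distance $d/2$ carry a whole band of non-radiating modes. This is the familiar Brillouin zone folding [7, 12]. We add close pairs of slits, which act as weak scatterers of adjustable strength. The main new step is Lemma 8: by a monodromy argument, their first-order radiation amplitudes span a dense space of functions of $\kappa$. A fixed-point argument then removes the errors exactly, in the spirit of Nazarov's enforced stability of embedded eigenvalues [13]. The reduction in §3 adapts the one in [1].

## 2. The periodic kernel

Define the $d$-periodic function
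$$g(x)=g(x;k,\kappa)=\frac1d\sum_{n\ne0}\frac{e^{inbx}}{\gamma_n}.$$
It satisfies $g(-x;k,\kappa)=g(x;k,-\kappa)$. For real arguments, both sides equal $\overline{g(x;k,\kappa)}$.

**Lemma 5.** *For $(k,\kappa)$ in a complex neighbourhood of $\{k_0\}\times\mathcal K$, the function $g$ is jointly analytic at real $x\notin d\mathbb Z$. Near $x=0$,*
$$g(x)=\ell(x)\ln|x|+(\text{a jointly analytic function}),\qquad \ell(x)=-\tfrac1\pi J_0(kx)e^{-i\kappa x}.\tag{1}$$
*Moreover,*
$$g(x)=\frac1d\int_0^\infty I_0(kr)\,\frac{(\cos bx-e^{-br})\cosh\kappa r-i\sin bx\,\sinh\kappa r}{\cosh br-\cos bx}\,dr.\tag{2}$$

*Proof.* Let $H(r)=I_0(kr)e^{-\kappa r}$. The Laplace transform of $I_0$ gives $1/\gamma_{\pm n}=\int_0^\infty e^{-nbr}H(\pm r)\,dr$ for $n\ge1$. Summing the geometric series, with dominated convergence, gives
$$g(x)=\frac1d\int_0^\infty\Big[\frac{H(r)}{e^{b(r-ix)}-1}+\frac{H(-r)}{e^{b(r+ix)}-1}\Big]dr.$$
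This proves (2) and the analyticity off $d\mathbb Z$.

Near $x=0$, work modulo jointly analytic functions. We may restrict the integral to $[0,1]$, replace $e^{b(r\mp ix)}-1$ by $b(r\mp ix)$, and then replace $H(\pm r)$ by $H(ix)$. What remains is
$$\frac{H(ix)}{2\pi}\int_0^1\frac{2r\,dr}{r^2+x^2}=\frac{H(ix)}{2\pi}\big(\ln(1+x^2)-2\ln|x|\big).$$
Since $H(ix)=J_0(kx)e^{-i\kappa x}$, this proves (1). ∎

Let $c_1(\kappa)=\lim_{x\to0}\big(g(x;k_0,\kappa)+\pi^{-1}\ln|x|\big)$. This function is analytic, even, and real on $\mathcal K$. Fix a sufficiently thin open rectangle $\mathcal U\subset\mathbb C$, centred at $0$ and containing $\mathcal K$.

## 3. Exact reduction to a matrix equation

We use the scaled frequency $z$ defined by
$$k=k_0+2k_0\varepsilon\big(\pi^{-1}\ln\varepsilon-c_1(\kappa)-c_2+z\big),\tag{3}$$
where the real constant $c_2$ is defined in the proof below. Let $\mathbf 1=(1,\dots,1)^{\mathsf T}\in\mathbb C^N$. Define the matrix $G(\kappa)$ by $G_{jj}=0$ and $G_{jl}=g(a_j-a_l;k_0,\kappa)$ for $j\ne l$.

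**Proposition 6.** *Fix $L>0$ and a compact set of configurations $(a_j)$ with entries distinct mod $d$. For small $\varepsilon$ there are a matrix $M(z,\kappa)$ and a scalar $\tau(z,\kappa)$, holomorphic for $|z|\le L$, $\kappa\in\mathcal U$, and continuous in the configuration, with the following properties.*

**(i)** *Uniformly, $M=z+G(\kappa)+O(\hat\varepsilon)$ and $\tau=O(\varepsilon)$.*

**(ii)** *For real $(z,\kappa)$, $M$ is Hermitian and $\tau$ is real. Always $M(z,-\kappa)=M(z,\kappa)^{\mathsf T}$. If a reflection in $x$ permutes the slits, with permutation matrix $\Pi$, then also $M(z,-\kappa)=\Pi M(z,\kappa)\Pi$.*

**(iii)** *The resonances are the zeros of $\det(M+i\sigma\mathbf 1\mathbf 1^{\mathsf T})$. At real $(z,\kappa)$, the space of BICs is isomorphic to $\ker M\cap\mathbf 1^\perp$.*

**(iv)** *With $K=\mathbf 1^{\mathsf T}M^{-1}\mathbf 1$,*
$$T=\pm\frac{i\sigma(K-\tau)}{(1+i\sigma K)(1+i\sigma\tau)},\qquad R=\frac{1+\sigma^2\tau K}{(1+i\sigma K)(1+i\sigma\tau)}.\tag{4}$$

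**(v)** *At real $(z,\kappa)$ with no BIC, $C^{-1}|q|/\varepsilon\le\mathcal A\le C(1+|q|/\varepsilon)$, where*
$$(M+i\sigma\mathbf 1\mathbf 1^{\mathsf T})q=2\cdot\mathbf 1.\tag{5}$$

We call a resonance *simple* if it is a simple zero of the determinant in (iii).

*Proof.* **Step 1: the aperture equation.** Write $u=(u_++u_-)/2$, where $u_\pm$ is even or odd about $y=-1/2$ and has a unit wave incident from above. If $S_\pm$ is the reflection coefficient of $u_\pm$, then $R=(S_++S_-)/2$ and $T=(S_+-S_-)/2$.

Let $I=(-\frac12,\frac12)$, and let $V=\tilde H^{-1/2}(I)$ be the dual of $H^{1/2}(I)$. Put $e_0=1$ and $e_l=\sqrt2\cos l\pi(X+\frac12)$. Then
$$\|\varphi\|_V^2\asymp\sum_{l\ge0}(1+l)^{-1}\Big|\int e_l\varphi\Big|^2.$$
For either parity, define $\varphi\in V^N$ by
$$\partial_yu(a_j+\varepsilon X,0)=\varepsilon^{-1}e^{i\kappa(a_j+\varepsilon X)}\varphi_j(X).$$
Set $q=\mathcal P\varphi:=(\int\varphi_j)_j$. We identify vectors in $\mathbb C^N$ with constant functions.

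The Rayleigh expansion in $y>0$ gives $S=1-i\sigma\mathbf 1^{\mathsf T}q$. It also shows that the trace of $e^{-i\kappa x}u$ on the apertures is $(1+S)\mathbf 1-E\varphi$, where
$$(E\varphi)_j(X)=\sum_l\int_Ig\big(a_j-a_l+\varepsilon(X-X')\big)\varphi_l(X')\,dX'.$$

Let $U$ be multiplication by $e^{i\kappa\varepsilon X}$. It equals $\mathrm{Id}+O(\varepsilon)$ on $V$ and on $H^{1/2}(I)$. In slit $j$,
$$u=\varepsilon^{-1}e^{i\kappa a_j}\sum_{l\ge0}\Big(\int e_lU\varphi_j\Big)e_l(X)Y_l(y).\tag{6}$$
Here $Y_l$ has the given parity and satisfies $Y_l''=((l\pi/\varepsilon)^2-k^2)Y_l$ and $Y_l'(0)=1$. These functions are well defined because $|k-k_0|\asymp\varepsilon|\ln\varepsilon|$.

Put $\nu_l=Y_l(0)$. Then $\nu_0=-k^{-1}\cot(k/2)$ in the even case and $\nu_0=k^{-1}\tan(k/2)$ in the odd case. Uniformly in $l\ge1$,
$$\nu_l/\varepsilon=(l\pi)^{-1}(1+O(\varepsilon^2)),\qquad \|Y_l\|_{L^2}^2=O((\varepsilon/l)^3).$$
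Matching the traces shows that the scattering problem is equivalent to
$$B\varphi=(1+S)\mathbf 1,\qquad B=E+U^{-1}DU,\qquad D\varphi_j=\varepsilon^{-1}\sum_{l\ge0}\nu_le_l\int e_l\varphi_j.\tag{7}$$
With no incident wave, the equations are $B\varphi=S\mathbf 1$ and $S=-i\sigma\mathbf 1^{\mathsf T}q$.

**Step 2: expansion.** Define $\mathcal L:V\to H^{1/2}(I)$ by
$$\mathcal L\varphi=-\frac1\pi\int_I\ln|X-X'|\,\varphi(X')\,dX'+\sum_{l\ge1}\frac{e_l}{l\pi}\int e_l\varphi .$$
On $V_0=\{\varphi:\int\varphi=0\}$, the first term is nonnegative and the second is coercive. Hence there is a unique $\varphi$ with $\int\varphi=1$ for which $\mathcal L\varphi$ is constant. This constant is real, and we call it $c_2$.

A convolution kernel in $W^{1,1}(-1,1)$ defines an operator $V\to H^{1/2}(I)$ whose norm is bounded by a multiple of the $W^{1,1}$ norm. Indeed, a compactly supported extension has Fourier transform $O((1+|\xi|)^{-1})$. By Lemma 5, with errors $O(\varepsilon|\ln\varepsilon|)$ in $W^{1,1}(-1,1)$,
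$$g(\varepsilon X)\approx-\pi^{-1}\ln|\varepsilon X|+c_1(\kappa),\qquad g(a_j-a_l+\varepsilon X)\approx G_{jl}\quad(j\ne l).$$
In particular $\|E\|=O(|\ln\varepsilon|)$. For either parity it follows that
$$UBU^{-1}=\mathcal L+(\Lambda+G)\mathcal P+O(\hat\varepsilon),\qquad \Lambda=\nu_0/\varepsilon-\pi^{-1}\ln\varepsilon+c_1(\kappa).\tag{8}$$

**Step 3: the resonant parity.** For one parity, $\nu_0(k_0)=0$ and $\nu_0'(k_0)=1/(2k_0)$. By (3), $\Lambda=z-c_2+O(\hat\varepsilon)$. The right side of (8) is then bounded, so $B$ itself has the expansion (8). In particular $B$ is uniformly coercive on $V_0^N$.

Hence each $q\in\mathbb C^N$ determines a unique $\varphi$ with $\mathcal P\varphi=q$ and $B\varphi\in\mathbb C^N$, and $\|\varphi\|\le C|q|$. Define $Mq=B\varphi$. Then $M$ is holomorphic in $(z,\kappa)$, continuous in the configuration, and
$$M=c_2+\Lambda+G+O(\hat\varepsilon)=z+G+O(\hat\varepsilon).$$
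Equation (7) becomes (5), which gives $S=(1-i\sigma K)/(1+i\sigma K)$. Since $\|Y_0\|_{L^2}\asymp1$, formula (6) shows that this parity has root mean square $\asymp|q|/\varepsilon$ in the slits.

**Step 4: the other parity.** Now $\nu_0$ has a simple pole at $k_0$, so $|\Lambda|\asymp|\nu_0|/\varepsilon\asymp(\varepsilon^2|\ln\varepsilon|)^{-1}$. Eliminating $V_0^N$ in (8) leaves the matrix $\Lambda+O(1)$. Thus $B$ is invertible.

Let $\varphi=B^{-1}\mathbf 1$, and write $U\varphi=\tilde q+\tilde\varphi$ with $\tilde q\in\mathbb C^N$ and $\tilde\varphi\in V_0^N$. Since $U\mathbf 1=\mathbf 1+O(\varepsilon)$, the same elimination gives
$$\tilde q=O(1/|\Lambda|),\qquad \|\tilde\varphi\|=O(|\tilde q|+\varepsilon).$$
Therefore $\tau:=\mathbf 1^{\mathsf T}\mathcal PB^{-1}\mathbf 1=O(\varepsilon)$.

This parity has reflection coefficient $(1-i\sigma\tau)/(1+i\sigma\tau)$ and no resonances. Since $\|Y_0\|_{L^2}=O(|\nu_0|)$, its root mean square in the slits is $O(1)$ by (6). The two parities are orthogonal in the slits. This proves (i), (iv), (v) and the first part of (iii).

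For a null vector $q$ at real $(z,\kappa)$, the imaginary part of $q^*(M+i\sigma\mathbf 1\mathbf 1^{\mathsf T})q=0$ gives $\mathbf 1^{\mathsf T}q=0$, because $M$ is Hermitian by Step 5. This completes (iii).

**Step 5: symmetries.** For real $(z,\kappa)$, the form $\int\bar\varphi\cdot B\varphi$ is real. So $M$ is Hermitian and $\tau$ is real. Complex conjugation intertwines $B(\kappa)$ and $B(-\kappa)$. So does the reflection, which acts by $X\mapsto-X$ together with $\Pi$. This proves (ii) for real arguments, and the identities extend by analyticity. ∎

## 4. Proof of Theorem 3, and necessity of the parity condition

Take $L\ge L_0:=4\max_{\mathcal K}\|G\|+1$. Proposition 6 on a larger disc and Cauchy's estimate give $\|\partial_zM-\mathrm{Id}\|\le\frac12$ on $|z|\le L$. Hence, for real $\kappa$,
$$\big|\operatorname{Im}(q^*Mq)-|q|^2\operatorname{Im}z\big|\le\tfrac12|q|^2\,|\operatorname{Im}z|.\tag{9}$$
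By Rouché's theorem, $\det M$ has $N$ zeros in the disc. By (9) they are real.

At such a zero $z_j$, let $Q$ be the orthogonal projection onto $\ker M(z_j)$. The Schur complement on this kernel is $(z-z_j)QM'(z_j)Q+O((z-z_j)^2)$, and $QM'Q$ is positive definite there. So the zero has multiplicity $\operatorname{rank}Q$, and $M^{-1}$ has a simple pole with residue $Q(QM'Q)^{-1}Q$.

Consequently $K$ has a pole at $z_j$ exactly when $Q\mathbf 1\ne0$, and its residue is then positive. By Proposition 6(iii), $K$ has exactly $n=N-N_0$ poles.

Let $Z$ be the monic polynomial whose roots are these poles. On $|z|=L$ we have $|zK/N-1|\le\frac12$ and $\tau=O(\varepsilon)$. By the argument principle, the holomorphic functions $Z(K-\tau)$ and $Z(1+\sigma^2\tau K)$ have $n-1$ and $n$ zeros in the disc, respectively. The function $Z(1+i\sigma K)$ has no real zero. By (4), $T$ has at most $n-1$ real zeros and $R$ has at most $n$.

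Let $\theta$ be the continuous branch of $\arctan\sigma K-\arctan\sigma\tau$ on $[-L,L]$ with $\theta(-L)\in(-\pi/2,0)$. Then $|T|=|\sin\theta|$ and $|R|=|\cos\theta|$. At each pole, $K$ jumps from $-\infty$ to $+\infty$, so $\theta(L)\in(-n\pi,-n\pi+\pi/2)$. Thus $\theta$ passes successively through $-j\pi/2$ for $j=1,\dots,2n-1$. Both upper bounds are attained, and the zeros alternate.

These counts are the same for all fixed $L\ge L_0$. For large $C$, the window lies between two such intervals $[-L,L]$. This proves Theorem 3. ∎

**Necessity of the parity condition.** Consider an analytic band of simple resonances on $\mathcal K$, lying in $|z|\le L$. By (9) and $\operatorname{Re}\sigma>0$, we have $\operatorname{Im}k_*\le0$. By Proposition 6(ii), the resonance determinant is even in $\kappa$. Simplicity at $\kappa=0$ and analyticity then make $k_*$ even. A nonnegative analytic function on an interval has a real-analytic square root $\Psi$. Finally, $\Psi(-\kappa)^2=\Psi(\kappa)^2$ forces $\Psi$ to be even or odd.

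## 5. A two-level lemma

For the gratings considered below, (5) will reduce exactly to
$$(\alpha+2i\sigma)\xi_0+f\xi_1=4,\qquad f\xi_0+\beta\xi_1=0,\tag{10}$$
with $\xi_0=\mathbf 1^{\mathsf T}q$ and $|q|\asymp|\xi|$. In that case
$$K=\frac{2\beta}{\alpha\beta-f^2},$$
and the resonance determinant is a nonvanishing multiple of $\Delta=(\alpha+2i\sigma)\beta-f^2$.

**Lemma 7.** *Let $(p,\sigma_0)$ range over a compact subset of $(\mathbb R\setminus\{0\})\times(0,\infty)$. Suppose $\alpha,\beta,f,\sigma,\tau$ are holomorphic on $|z-p|\le2|p|$, real for real $z$, and satisfy*
$$|\alpha-z-p|+|\beta-z+p|+|f|+|\sigma-\sigma_0|+|\tau|\le\vartheta$$
*with $\vartheta$ sufficiently small. Let $\mathbb D=\{|z-p|\le|p|\}$. Then $\beta$ has a unique zero $z_0=p+O(\vartheta)$ in $\mathbb D$, and it is real. Put $h=f(z_0)$.*

**(i)** *$\Delta$ has exactly one zero in $\mathbb D$, counted with multiplicity, namely*
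$$z_*=z_0+h^2\Big(\frac1{2(p+i\sigma_0)}+O(\vartheta)\Big).$$

**(ii)** *If $h\ne0$, the functions $T$ and $R$ in (4) each have exactly one real zero in $\mathbb D$, namely*
$$z_T=z_0+O(\vartheta h^2),\qquad z_R=z_0+h^2\Big(\frac1{2p}+O(\vartheta)\Big).$$

**(iii)** *If $h\neq0$, then $|\xi|\le C/|h|$ on $\mathbb D\cap\mathbb R$, and $|\xi|\asymp1/|h|$ at $z_T$, $z_R$ and $\operatorname{Re}z_*$.*

*Proof.* The claim about $z_0$ follows from Rouché's theorem and conjugation symmetry. Put $\rho=h^2/\beta'(z_0)=h^2(1+O(\vartheta))$. The function
$$A=\alpha-\frac{f^2}\beta+\frac{\rho}{z-z_0}$$
is holomorphic on $\mathbb D$. By the maximum principle, $A=z+p+O(\vartheta)$ and $\beta/(z-z_0)=1+O(\vartheta)$ on $\mathbb D$. In particular $|\operatorname{Re}A|\ge|p|/2$. Moreover,
$$\Delta=\frac\beta{z-z_0}\big[(A+2i\sigma)(z-z_0)-\rho\big],\qquad K=\frac{2(z-z_0)}{A\cdot(z-z_0)-\rho}.$$

After clearing denominators in (4), the equations $\Delta=0$, $T=0$ and $R=0$ take the form $z-z_0=\rho\,w(z)$. The respective functions $w$ are
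$$\frac1{A+2i\sigma},\qquad \frac{-\tau}{2-\tau A},\qquad \frac1{A+2\sigma^2\tau}.$$
If $h\neq0$, the cleared denominator has no real zero, so no real root cancels.

Each $w$ is bounded on $\mathbb D$, and $\rho=O(\vartheta^2)$. By Rouché's theorem each equation has exactly one root. The last two roots are real by symmetry. Evaluating $w$ at $z=p+O(\vartheta)$ gives (i) and (ii).

Apply the maximum principle to $\Delta/(z-z_*)$ and to its reciprocal. This gives $|\Delta|\asymp|z-z_*|$, which for real $z$ is $\asymp|z-z_0|+h^2$. Finally $\xi=4(\beta,-f)/\Delta$ and $f=h+O(\vartheta|z-z_0|)$. This proves (iii). ∎

In terms of $k$, by (3),
$$-\operatorname{Im}k_*=\chi\,\varepsilon h^2(1+O(\vartheta)),\qquad k_R-k_T=\frac{k_0}p\,\varepsilon h^2(1+O(\vartheta)),\qquad \chi=\frac{k_0\sigma_0}{p^2+\sigma_0^2}.\tag{11}$$
By Proposition 6(v), the enhancement is $\asymp1/(\varepsilon|h|)$ at the three points in (iii), and is $O(1/(\varepsilon|h|))$ on $\mathbb D\cap\mathbb R$. It remains to construct gratings with a prescribed coupling $h(\kappa)$.

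## 6. The completeness lemma

From now on $g$ is evaluated at $k=k_0$. In §§6–7 put $p(\kappa)=g(d/2)$. By (2), $p$ is even and strictly negative on $\mathcal K$. Define
$$g_-(x)=g(x)-g(x-\tfrac d2),\qquad g_+(x)=g(-x)+g(\tfrac d2-x)-2p,\qquad \Phi(x;\kappa)=g_-(x)g_+(x).$$
Then $\Phi(x+\frac d2;\kappa)=-\Phi(x;\kappa)$ and $\Phi(-x;\kappa)=\Phi(x;-\kappa)$. For real $\kappa$, the latter equals $\overline{\Phi(x;\kappa)}$.

We choose a reflection $x\mapsto x^*$ and a phase $\omega$ according to the parity of $\Psi$:

- If $\Psi$ is even, $x^*=-x$ and $\omega=1$.
- If $\Psi$ is odd, $x^*=\frac d2-x$ and $\omega=i$.

Set
$$\phi_x(\kappa)=-\omega\big[\Phi(x;\kappa)+\Phi(x^*;\kappa)\big]=-\omega\big[\Phi(x;\kappa)+\omega^2\Phi(x;-\kappa)\big].$$
This function is real on $\mathcal K$ and has the parity of $\Psi$. It also satisfies
$$\phi_{x+d/2}=-\phi_x.\tag{12}$$
For $\mu\ge0$, let $\mathcal X_\mu$ be the space of real functions in $C^\mu(\mathcal K)$ with the parity of $\Psi$.

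**Lemma 8.** *For every $\mu\ge0$, the real span of $\{\phi_x:0<x<d/4\}$ is dense in $\mathcal X_\mu$.*

*Proof.* It suffices to show that the functions $\Phi(x;\cdot)$, $0<x<d/4$, span a dense subspace of $C^\mu(\mathcal K;\mathbb C)$. One then projects onto the given parity and takes real parts. So let $\Theta$ be a continuous linear functional that annihilates all of them. By the Hahn–Banach theorem, we must show $\Theta=0$.

Fix $n\ge1$. For $0\le j\le n$ put $y_j=jd/2$ and $\lambda_j(x)=\ln|x-y_j|$. Since $\ell$ is entire, Lemma 5 gives
$$g_-=\sum_{j=0}^n(-1)^j\ell(x-y_j)\lambda_j+\tilde g_-,\qquad g_+=\sum_{j=0}^n\ell(y_j-x)\lambda_j+\tilde g_+,$$
where $\tilde g_\pm$ are jointly analytic near $[0,y_n]\times\mathcal K$. They extend holomorphically to the product of a thin rectangle $\mathcal O\supset[0,y_n]$ and a complex neighbourhood of $\mathcal K$. Multiplying and applying $\Theta$, we obtain
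$$\mathcal H\big(x;\lambda_0(x),\dots,\lambda_n(x)\big)=0\qquad(0<x<d/4).$$
Here $\mathcal H$ is a polynomial of degree at most two in its last $n+1$ arguments, with coefficients holomorphic on $\mathcal O$.

Continue this identity analytically along a closed path in $\mathcal O\setminus\{y_0,\dots,y_n\}$. Each $\lambda_j$ changes by $2\pi i$ times the winding number about $y_j$, and these winding numbers can be arbitrary integers. Thus $\mathcal H(x;\cdot)$ vanishes on a translate of $(2\pi i\mathbb Z)^{n+1}$. Hence all its coefficients vanish.

The coefficient of $\lambda_0^2$ is $\pi^{-2}J_0(k_0x)^2\,\Theta(1)$. The coefficient of $\lambda_0\lambda_n$ is
$$\pi^{-2}J_0(k_0x)\,J_0(k_0(x-y_n))\;\Theta\big(e^{-i\kappa y_n}+(-1)^ne^{i\kappa y_n}\big).$$
The Bessel factors are not identically zero, and
$$e^{-i\kappa y_n}+(-1)^ne^{i\kappa y_n}=2i^n\cos n\Big(\frac{\kappa d}2+\frac\pi2\Big).$$
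Up to a nonzero constant, this is the $n$-th Chebyshev polynomial in $\sin(\kappa d/2)$.

Since $n$ was arbitrary, $\Theta$ annihilates every polynomial in $\sin(\kappa d/2)$. Because $\kappa_0<b/2=\pi/d$, this function is a smooth coordinate on $\mathcal K$. Polynomials in it are therefore dense in $C^\mu(\mathcal K;\mathbb C)$, and $\Theta=0$. ∎

## 7. Proofs of Theorems 1 and 2

### 7.1 The gratings

Take points $x_1,\dots,x_n$ such that $0$, $d/2$ and all the $x_i,x_i^*$ are distinct mod $d$. Let $s=(s_i)$ range over a closed ball in $(0,\infty)^n$. For small $t>0$ put
$$\delta_i=\exp\big(-\pi/(ts_i)\big).$$
Place slits at
$$a_1=0,\qquad a_2=d/2,\qquad x_i\pm\delta_i/2,\qquad x_i^*\pm\delta_i/2\qquad(1\le i\le n).$$
This grating has $N=4n+2$ slits and is symmetric under $x\mapsto x^*$.

For fixed $t$, these configurations form a compact set whose centres are separated by some $\delta(t)>0$. Let $L=3\sup_{\mathcal U}|p|+1$ and $\sigma_0(\kappa)=\sigma(k_0,\kappa)$. By Proposition 6 there is $\varepsilon_0(t)>0$ such that
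$$\|M-z-G\|+|\tau|+|\sigma-\sigma_0|\le t^2\qquad\text{for }\varepsilon<\varepsilon_0(t),\ |z|\le L,\ \kappa\in\mathcal U.$$
We always take $\varepsilon<\varepsilon_0(t)$. In Lemmas 9 and 10, the $O(\cdot)$ constants are independent of $t$ and $s$ as well.

**Lemma 9.** *For small $t$, equation (5) reduces to (10). For each $\kappa\in\mathcal K$, Lemma 7 applies with $p(\kappa)$, $\sigma_0(\kappa)$ and $\vartheta=O(t)$. The coupling $h$ extends holomorphically to $\mathcal U$, is real on $\mathcal K$, has the parity of $\Psi$, and is jointly continuous in $(s,\kappa)$. Uniformly on $\mathcal U$,*
$$h=t\sum_{i=1}^ns_i\phi_{x_i}+O(t^2).\tag{13}$$

*Proof.* Let $\mathbf e_j$ be the standard basis of $\mathbb C^N$. Put
$$v_0=\tfrac12(\mathbf e_1+\mathbf e_2),\qquad v_1=\tfrac\omega2(\mathbf e_1-\mathbf e_2).$$
Let $W$ be the matrix with columns $w_j=\mathbf e_j-v_0$, $j\ge3$. These vectors together form a basis, with $\mathbf 1^{\mathsf T}v_0=1$ and $\mathbf 1^{\mathsf T}v_1=\mathbf 1^{\mathsf T}w_j=0$.

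By (1), $g(\pm\delta_i)=(ts_i)^{-1}+O(1)$. All other entries of $M$ are $O(1)$. With one block for each of the $2n$ pairs,
$$W^{\mathsf T}MW=\bigoplus\frac1{ts_i}\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(1),\qquad (W^{\mathsf T}MW)^{-1}=\bigoplus ts_i\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(t^2).\tag{14}$$

Write $q=\xi_0v_0+\xi_1v_1+Wq'$, test (5) against the basis, and eliminate $q'$. This gives
$$(m_{00}+2i\sigma)\xi_0+m_{01}\xi_1=4,\qquad m_{10}\xi_0+m_{11}\xi_1=0,$$
where
$$m_{jl}=2v_j^*\hat Mv_l,\qquad \hat M=M-MW(W^{\mathsf T}MW)^{-1}W^{\mathsf T}M.$$
Here $q'=O(t|\xi|)$, so $|q|\asymp|\xi|$. The determinants of the full and reduced systems differ by a constant multiple of $\det(W^{\mathsf T}MW)\ne0$.

The matrix $\hat M$ inherits the symmetries of Proposition 6(ii), because $W$ is real and $\Pi$ permutes its columns. Also $\Pi v_j=\bar v_j=\omega^{2j}v_j$ for $j=0,1$. Therefore
$$m_{jl}(z,-\kappa)=\omega^{2(j+l)}m_{jl}(z,\kappa)=\omega^{2(j+l)}m_{lj}(z,\kappa).$$
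So we obtain (10) with $\alpha=m_{00}$, $\beta=m_{11}$ and $f=m_{01}=m_{10}$. The functions $\alpha,\beta$ are even in $\kappa$, and $f$ has the parity of $\Psi$. For real arguments the matrix $(m_{jl})$ is Hermitian and symmetric, hence real.

Direct computation gives, with errors $O(t^2)$,
$$2v_0^*Mv_0\approx z+p,\qquad 2v_1^*Mv_1\approx z-p,\qquad v_0^*Mv_1\approx0,$$
$$v_0^*Mw_j\approx\tfrac12\big[g_+(a_j)-(z-p)\big],\qquad w_j^{\mathsf T}Mv_1\approx\tfrac\omega2\,g_-(a_j).$$
Combining these with (14) and $\delta_i=O(t)$, we get $\alpha=z+p+O(t)$, $\beta=z-p+O(t)$ and
$$f=-\omega t\sum_is_i\big[\Phi(x_i;\kappa)+\Phi(x_i^*;\kappa)\big]+O\big(t^2+t|z-p|\big).$$

For $\kappa\in\mathcal U$, Rouché's theorem gives a unique, simple zero $z_0=p+O(t)$ of $\beta$. It is holomorphic and even in $\kappa$, and jointly continuous in $(s,\kappa)$. Substituting it into $f$ proves the lemma. ∎

### 7.2 Exact tuning

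Let $P$ be the monic polynomial with the same zeros as $\Psi$ on $\mathcal K$, counted with multiplicity. Let $\mu=\deg P$. Then $P$ has the parity of $\Psi$.

For $F\in\mathcal X_\mu$, let $\mathcal RF$ be its Hermite interpolation polynomial at the zeros of $P$. The map $\mathcal R$ is a bounded projection onto the space $\mathcal Y$ of real polynomials of degree less than $\mu$ with that parity. We have $\dim\mathcal Y=\lfloor\mu/2\rfloor$. The interpolation remainder formula reads
$$F=\mathcal RF+P\cdot\mathcal QF,\qquad \|\mathcal QF\|_\infty\le\|F^{(\mu)}\|_\infty/\mu!,\tag{15}$$
where $\mathcal QF$ is a divided difference, continuous in $\kappa$ and linear in $F$.

**Lemma 10.** *Suppose $F=\sum_is_i^0\phi_{x_i}$ with all $s_i^0>0$. Suppose also that $\mathcal RF=0$ and that the $\mathcal R\phi_{x_i}$ span $\mathcal Y$. Then for all small $t$ and all $\varepsilon<\varepsilon_0(t)$, there is $s=s^0+O(t)$ such that*
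$$h=tP\cdot\big(\mathcal QF+O(t)\big)\quad\text{on }\mathcal K.$$

*Proof.* Use a small ball about $s^0$ in §7.1. Choose a linear right inverse $\mathcal J:\mathcal Y\to\mathbb R^n$ of $s\mapsto\sum s_i\mathcal R\phi_{x_i}$, and take $s=s^0+\mathcal Jy$.

By Cauchy's estimates, (13) holds in $C^\mu(\mathcal K)$, and $h\in\mathcal X_\mu$ depends continuously on $y$. Hence $y\mapsto y-\mathcal R(h/t)$ is continuous and bounded by $Ct$ on a fixed neighbourhood of $0$. For small $t$, Brouwer's theorem gives a fixed point in the ball $|y|\le Ct$.

At this point $\mathcal Rh=0$ and $\|h/t-F\|_{C^\mu}=O(t)$. Now apply (15). ∎

### 7.3 Proof of Theorem 1

The function $\chi(\kappa)$ in (11) is positive, even and analytic. Put $F_*=\Psi/\sqrt\chi$. Then $\mathcal RF_*=0$, and $\mathcal QF_*=F_*/P$ has no zero on $\mathcal K$.

By Lemma 8, finitely many $\mathcal R\phi_x$ with $0<x<d/4$ span $\mathcal Y$. Fix such points. By Lemma 8 again, $F_*$ can be approximated in $C^\mu$ by a finite combination $F_1$ of the $\phi_x$. Since $\mathcal RF_1=O(\|F_1-F_*\|_{C^\mu})$, we can cancel $\mathcal RF_1$ by a correction of that size at the fixed points. We obtain a finite combination $F$ with
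$$\mathcal RF=0,\qquad |\mathcal QF/\mathcal QF_*-1|\le\eta/4\quad\text{on }\mathcal K.$$

Write each coefficient of $F$, including any zero coefficient at the fixed points, as a difference of two positive numbers. By (12), $F$ becomes a combination with positive coefficients at points $x$ and $x+d/2$, with distinct $x\in(0,d/4)$. These points, their mirror images, $0$ and $d/2$ are distinct mod $d$. So Lemma 10 applies, and it gives
$$h=tF_*\,(1+\eta_1),\qquad |\eta_1(\kappa)|\le\eta/4+O(t).$$

By Lemmas 7 and 9 there is a simple resonance $k_*(\kappa)$ for each $\kappa\in\mathcal K$. It is analytic in $\kappa$ by the implicit function theorem. By (11),
$$-\operatorname{Im}k_*=t^2\varepsilon\,\Psi^2\,(1+\eta_1)^2(1+O(t)).$$
Fix $t$ small. This proves (a).

With $t$ fixed we have $|h|\asymp|\Psi|$. Parts (b) and (c), with $c=k_0\min_{\mathcal K}|p|$, follow from Lemma 7(ii), Lemma 7(iii) and Proposition 6(v). ∎

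### 7.4 Proof of Theorem 2

Here $\Psi$ is a constant multiple of $P$. Put $n=\lfloor\mu/2\rfloor+1$.

For each root $\kappa_j$ of $P$, the bounded map $F\mapsto(\mathcal RF,\mathcal QF(\kappa_j))$ sends $\mathcal X_\mu$ onto the $n$-dimensional space $\mathcal Y\times\mathbb R$. To see this, take $F\in\mathcal Y+\mathbb RP$. By Lemma 8, the determinant of its values at $\phi_{x_1},\dots,\phi_{x_n}$ is not identically zero on $(0,d/4)^n$. For the same reason, no maximal minor of $(\mathcal R\phi_{x_1},\dots,\mathcal R\phi_{x_n})$ is identically zero.

These finitely many functions are real-analytic. We may therefore choose distinct $x_i$ at which none of them vanishes. The linear relation $\sum s_i^0\mathcal R\phi_{x_i}=0$, unique up to scale, then has all $s_i^0\ne0$. Moreover $F=\sum s_i^0\phi_{x_i}$ satisfies $\mathcal QF(\kappa_j)\ne0$ for every $j$.

Whenever $s_i^0<0$, replace $(x_i,s_i^0)$ by $(x_i+d/2,-s_i^0)$. By (12) this does not change $F$. Apply Lemma 10 and fix $t$ small. Then $|h|\asymp|P|$ on an $\varepsilon$-independent neighbourhood of the roots, and we conclude as in §7.3. The number of slits is $4n+2=4\lfloor\mu/2\rfloor+6$. ∎

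## 8. Proof of Theorem 4

Put $a_1=d_0/2$ and $a_2=-d_0/2$. Use the vectors $v_0,v_1$ from the proof of Lemma 9, with $\omega=i$ and no $W$. The same symmetry argument gives (10), with $f$ odd in $\kappa$. For real $\kappa$,
$$\alpha=z+\operatorname{Re}g(d_0)+O(\hat\varepsilon),\qquad \beta=z-\operatorname{Re}g(d_0)+O(\hat\varepsilon).$$
The function $f-(g(d_0)-g(-d_0))/(2i)$ is holomorphic, odd in $\kappa$, and $O(\hat\varepsilon)$ on $\mathcal U$. It is therefore $O(\hat\varepsilon|\kappa|)$ on $\mathcal K$.

Suppose $d_0<d/2$. By (2), $|\operatorname{Im}g(d_0)|\asymp|\kappa|$ on $\mathcal K$, and $\operatorname{Im}g(d_0)=-p_1\kappa+O(|\kappa|^3)$. Hence
$$f=\operatorname{Im}g(d_0)\,(1+O(\hat\varepsilon))\qquad(|z|\le L,\ \kappa\in\mathcal K).$$
A BIC has $\xi_0=0$ and $\xi_1\ne0$, so it requires $f=0$. There is thus no BIC for $\kappa\ne0$, and Theorem 3 gives the count.

If $p_0\ne0$, Lemma 7 applies with $p=p_0$, $\sigma_0=1/(k_0d)$ and $\vartheta=O(|\kappa|+\hat\varepsilon)$. Its coupling is $h=-p_1\kappa\,(1+O(\kappa^2+\hat\varepsilon))$. This gives (b) and (c), and (11) gives the two formulas.

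If $d_0=d/2$, then $B$, and hence $M$, commutes with the exchange of the two slits. So $f\equiv0$, and $K=2/\alpha$ is bounded away from zero on the window. By (4), so is $|T|$. ∎
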